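\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}

\title{Critical temperature of the directed polymer in a high-dimensional random medium: \\
loop expansion and width of the critical region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $d\geq 3$, the directed polymer in a $1+d$ random medium freezes at a temperature $T_c$ that lies between the temperature $T_0$ of vanishing annealed entropy and the second moment threshold $T_2$. Monthus and Garel proposed that $T_c=T_2$. This equality has since been disproved, but the value of $T_c$ has remained unknown. In this paper, we locate $T_c$ rigorously in high dimension for Gaussian site disorder. With $\lambda=\ln(2d)$, we prove that
$T_c^{-2}=2\lambda-2J_0-\left(4\lambda+\sqrt{\lambda/\pi}-\frac12\ln 2\right)/d+O(1/(d\sqrt\lambda))$,
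where $2J_0\simeq\sqrt{\pi/(d\lambda)}$ is an explicit integral. The term $4\lambda/d$ reflects the critical tail exponent $1+2/d$, and it is missed by every tree approximation built on blocks of fixed length. We also obtain the thresholds of the neighbouring moments of the partition function. Finally, we show that the free energy and the overlap follow the Derrida-Spohn laws as soon as $1-T/T_c\gg 1/d$, so that the essential singularity at $T_c$ is confined to a window of relative width $O(1/d)$.
\end{abstract}

\maketitle

\section{Introduction}

In dimension $d\geq3$, a directed polymer in a random medium has a high temperature phase where the quenched and annealed free energies agree, and a frozen phase at low temperature \cite{IS,CD,Comets,Zyg}. On the Cayley tree, freezing occurs at the temperature $T_0$ where the annealed entropy vanishes \cite{DS}. On the lattice one has $T_0\leq T_c\leq T_2$ \cite{CD}, where $T_2$ is the threshold for the boundedness of $\overline{Z_L^2}/(\overline{Z_L})^2$. Evans and Derrida improved the upper bound with non-integer moments \cite{ED}. Cook and Derrida proposed a non-rigorous $1/d$ expansion around the tree, which includes the transition temperature \cite{CD2}.

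From a droplet analysis of the loops formed by two copies of the polymer, Monthus and Garel \cite{MG} argued that $T_c=T_2$, and that the singular part $f$ of the free energy vanishes as $\exp[-{\rm const}\,\ln^2(T_c-T)]$. It is now known that $T_c<T_2$ \cite{Birkner,BS,JL1}. Lacoin confirmed that $f$ vanishes faster than any power \cite{Lacoin}, but Junk and Lacoin have shown that it is much smaller than predicted: with $u=1/T-1/T_c$, it lies between $\exp(-C|\ln u|^3/u)$ and $\exp(-c(u|\ln u|)^{-1/3})$ in absolute value \cite{JL4}. It is also known that $T_c$ is the threshold for the exponential growth of the moment of order $1+2/d$ \cite{Junk,JL1,JL2,JL3}. This characterization is implicit, since that moment has no closed form. The location of $T_c$ is described as an open problem in \cite{Zyg,Lacoin}.

In this paper, we solve this problem asymptotically in high dimension, for the Gaussian model considered in \cite{MG}. We use the notations
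\begin{equation}
b=2d,\qquad \lambda=\ln b,\qquad \eta=\frac{1}{d\sqrt\lambda},
\end{equation}
so that $T_0^{-2}=2\lambda$. Our main result is that, as $d\to\infty$,
\begin{equation}
\boxed{\ \frac{1}{T_c^2}=2\lambda-2J_0-\frac{4\lambda+\sqrt{\lambda/\pi}-\frac12\ln2}{d}+O(\eta)\ }
\label{main}
\end{equation}
where
\begin{equation}
2J_0=\frac{1}{2\sqrt{\pi d\lambda}}\int_{-\infty}^{+\infty}dy\,\ln(1+e^y)\,e^{-\frac y2-\frac{y^2}{8\lambda}}
=\sqrt{\frac{\pi}{d\lambda}}\left[1-\frac{8+\pi^2}{8\lambda}+O(\lambda^{-2})\right].
\label{J0}
\end{equation}
The leading term $2\lambda$ is the tree value, and we claim no novelty for it. To our knowledge, none of the corrections had been established. The idea of correcting the tree by short loops is due to Cook and Derrida \cite{CD2}. What is new here is the control of loops of all lengths, which gives matching upper and lower bounds. It also shows that an expansion in short loops alone misses the term $4\lambda/d$.

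As a consequence of (\ref{main}), we obtain that for $d$ large enough and all $T<T_c$, the overlap satisfies
\begin{equation}
\left(1-\frac{4}{\sqrt d}\right)\left(1-\frac{T}{T_c}\right)-\frac3d\ \leq\ q(T)\ \leq\ 1-\frac{T}{T_c},
\label{mainq}
\end{equation}
with a corresponding result (\ref{mainf}) for the free energy.

The paper is organized as follows. In Section \ref{loops}, we write the moments of the partition function in terms of loops along a reference path. These moments are bounded from below in Section \ref{lower} and from above in Section \ref{upper}. In Section \ref{tc}, we match the two bounds to obtain (\ref{main}). Section \ref{low} deals with the low temperature phase, and Section \ref{conclusion} contains our conclusions. Two computations are given in the Appendices.

\section{Moments of the partition function: analysis in terms of loops}
\label{loops}

\subsection{Model and known results}

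The partition function is a sum over the $b^L$ nearest-neighbour walks on $\mathbb Z^d$ starting at the origin,
\begin{equation}
Z_L=\sum_{\gamma}\exp\Big(\beta\sum_{k=1}^L\omega(k,\gamma_k)\Big),\qquad \beta=1/T .
\end{equation}
The energies $-\omega(k,x)$ are independent standard Gaussian variables, and an overline denotes the average over them. Let $W_L=Z_L/\overline{Z_L}$, and let $W_L(x)$ be the contribution to $W_L$ of the walks ending at $x$. We define
\begin{equation}
f(\beta)=\lim_{L\to\infty}\frac1L\overline{\ln W_L},\qquad
F(p,\beta)=\limsup_{L\to\infty}\frac1L\ln\overline{W_L^p}\quad(p>1).
\end{equation}
We rely on the following published results.

(i) For $d\geq3$, the limit $f\leq0$ exists, and $f(\beta)=0$ if and only if $\beta\leq\beta_c=1/T_c$. For $\beta\leq\beta_c$ and $1<p<1+2/d$, the moments $\overline{W_L^p}$ are bounded in $L$. The latter property is due to Junk and Lacoin \cite{Junk,JL2,JL3}; see Theorems A and B of \cite{Lacoin} for these statements.

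(ii) Gaussian concentration \cite{BLM}. If $H$ is a $\sigma$-Lipschitz function of independent standard Gaussian variables, then $\E e^{\theta(H-\E H)}\leq e^{\theta^2\sigma^2/2}$ for all real $\theta$, and ${\rm Var}\,H\leq\sigma^2$. This applies in particular to the logarithm of a sum of exponentials of affine forms whose linear parts have Euclidean norm at most $\sigma$.

(iii) Kahane's inequality \cite{Kahane}. Let $(H_\gamma)$ be a finite centered Gaussian vector, and let $w_\gamma\geq0$. If the covariance matrix is decreased entrywise, the moment of order $p$ of $\sum_\gamma w_\gamma e^{H_\gamma-\frac12{\rm Var}H_\gamma}$ does not increase for $p>1$, and does not decrease for $0<p<1$.

By (iii), $F(p,\beta)$ is non-decreasing in $\beta$, and we set $1/T_p=\sup\{\beta:F(p,\beta)=0\}$. We will use the implication
\begin{equation}
F(p,\beta)=0\ \text{ for some }p>1\quad\Longrightarrow\quad\beta\leq\beta_c ,
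\label{criterion}
\end{equation}
whose proof we recall from \cite{Lacoin}. H\"older's inequality gives $\frac12\leq(\overline{W_L^p})^{1/p}\,\Prob(W_L\geq\frac12)^{1-1/p}$, so this probability is not exponentially small. If $f$ were negative, (ii) with $\sigma=\beta\sqrt L$ would make it exponentially small.

It is convenient to work with
\begin{equation}
M_L(s)=\sum_x\overline{W_L(x)^{1+s}},\qquad s>-1 .
\end{equation}
Since there are at most $(2L+1)^d$ endpoints, we have for $s>0$
\begin{equation}
M_L(s)\leq\overline{W_L^{1+s}}\leq(2L+1)^{ds}M_L(s).
\label{sandwich}
\end{equation}

\subsection{Reference path and loops}

We use the size-biasing construction of Birkner \cite{Birkner}. In $W_L(x)^{1+s}$, expand one factor $W_L(x)$ as a sum over paths $X$. The Boltzmann weight of $X$ shifts the mean of the variables $\omega(k,X_k)$ by $\beta$, so that
\begin{equation}
M_L(s)=\E\left[W_L(X_L)^s\right].
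\label{bias}
\end{equation}
Under $\E$, the reference path $X$ is a simple random walk with steps $e_k=X_k-X_{k-1}$. At time $k$, the normalized Boltzmann factors of the site $X_k$ and of the sites $X_k+y$ with $y\neq0$ are respectively
\begin{equation}
z_k=e^{\beta g_k+\beta^2/2},\qquad \zeta_k(y)=e^{\beta g_k(y)-\beta^2/2}.
\end{equation}
The variables $g_k$ and $g_k(y)$ are standard Gaussians, independent of each other and of the steps. We define all these variables for every $k\in\mathbb Z$.

A path from $0$ to $X_L$ differs from $X$ along a family of loops, i.e. of time intervals $(i,j)$ of length $l=j-i\geq2$ with disjoint interiors. Let $\Gamma(i,j)$ be the set of excursions that go from $X_i$ to $X_j$ and avoid $X$ at all intermediate times. Then
\begin{equation}
W_L(X_L)=A(0,L)\,\Xi(0,L),\qquad A(t,t')=\prod_{t<k\leq t'}\frac{z_k}{b},
\label{AXi}
\end{equation}
where $\Xi(t,t')$ is the sum, over all families of loops in $[t,t']$, of the product of the ratios
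\begin{equation}
r(i,j)=\sum_{\gamma\in\Gamma(i,j)}\ \prod_{i<k<j}\frac{\zeta_k(\gamma_k-X_k)}{z_k}.
\end{equation}
The empty family contributes $1$. The factor $A^s$ in (\ref{bias}) is absorbed by a further shift $g_k\to g_k+s\beta$:
\begin{equation}
M_L(s)=e^{sL\left[(1+s)\beta^2/2-\lambda\right]}\ \E\left[\Xi_s(0,L)^s\right].
\label{shift}
\end{equation}
Here $\Xi_s$ is obtained from $\Xi$ by multiplying each ratio of length $l$ by $e^{-s\beta^2(l-1)}$.

We will also need bounds on $P_l=\max_x\Prob(X_l=x)$. This sequence is non-increasing, and we recall in Appendix \ref{walk} why
\begin{equation}
P_{2n}\leq\Big(\frac nb\Big)^n,\qquad P_l\leq\Big(\frac{2d}{3l}\Big)^{d/2}.
\label{Pl}
\end{equation}

\subsection{Statistics of short loops}

Consider first the loops of length two, with ratios $r_k=r(k-1,k+1)$. Whatever the earlier steps, there are three possibilities for $e_{k+1}$:
\begin{itemize}
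\item with probability $1/b$, it equals $e_k$, and there is no excursion;
\item with probability $1-2/b$, it is orthogonal to $e_k$, and there is one excursion, obtained by exchanging the two steps;
\item with probability $1/b$, it equals $-e_k$, and there are $b-1$ excursions.
\end{itemize}
The $r_k$ are therefore independent and identically distributed. Let $J$ and $K$ be the means of $\ln(1+r_k)$ in the second and third cases. Then $J\leq K\leq(b-1)J$, and
\begin{equation}
G=\E\ln(1+r_k)=\Big(1-\frac2b\Big)J+\frac Kb\leq 2J .
\end{equation}
Since $\ln(\zeta/z)$ is Gaussian with mean $-\beta^2$ and variance $2\beta^2$,
\begin{equation}
J(\beta)=\frac{e^{-\beta^2/4}}{2\sqrt\pi\,\beta}\int dy\,\ln(1+e^y)\,e^{-\frac y2-\frac{y^2}{4\beta^2}}
\ \leq\ \frac{\sqrt\pi}{\beta}e^{-\beta^2/4}.
\label{J}
\end{equation}
The inequality uses $\int dy\,\ln(1+e^y)e^{-\theta y}=\pi/(\theta\sin\pi\theta)$ at $\theta=1/2$. This identity and its second derivative also give the expansion (\ref{J0}) of $J_0=J(\sqrt{2\lambda})$. Differentiating (\ref{J}), we see that
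\begin{equation}
\left|\frac{d\ln J}{d(\beta^2)}\right|\leq C\qquad(\beta\geq1).
\label{Jreg}
\end{equation}

From now on, $d$ is large enough unless stated otherwise. The constants denoted by $C$ or implied by $O(\cdot)$ do not depend on $d$, $\beta$ or $L$. We call
\begin{equation}
|\beta^2-2\lambda|\leq d^{-1/2}
\label{range}
\end{equation}
the critical range. In this range, $J$ is of exact order $(d\lambda)^{-1/2}$, and we show in Appendix \ref{rem} that
\begin{equation}
K=\sqrt{\frac\lambda\pi}-\frac{\ln2}{2}+O(\lambda^{-1/2}).
\label{K}
\end{equation}

For a loop of length $l\geq3$, a single excursion gives the mean $J(\beta\sqrt{l-1})$. The mean number of excursions is at most $b^lP_{2l}\leq l^l$. Since $\ln(1+r)$ is subadditive, we get in the critical range
\begin{equation}
\E\ln(1+r(0,l))\leq l^l\,J(\beta\sqrt{l-1})=O(\eta)\qquad\text{for each fixed }l\geq3 .
\label{short}
\end{equation}

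\subsection{Strategy for the following sections}

Equations (\ref{shift}) and (\ref{short}) suggest that the growth of $M_L(s)$ is decided by the sign of
\begin{equation}
D(\beta,s)=(1+s)\frac{\beta^2}{2}-\lambda+J+\frac Kb .
\label{D}
\end{equation}
We will prove that $M_L(s)$ grows exponentially when $D$ exceeds a multiple of $\eta$. The converse requires more care, because very long loops have weights of order $l^{-d/2}$, whose $s$-th powers are summable only for $s>2/d$. We will prove it for $s$ slightly above $2/d$. Property (i) makes the first statement usable for $s$ slightly below $2/d$, and this is why the two bounds match.

\section{Lower bound on the moments: loops of length two}
\label{lower}

Let $Q_k$ be the contribution to $\Xi(0,k+1)$ of the families made only of loops of length two, with $Q_0=Q_{-1}=1$. Then $Q_k=Q_{k-1}+r_kQ_{k-2}$ and $Q_{k-1}\leq(1+r_{k-1})Q_{k-2}$. Hence $Q_k/Q_{k-1}\geq1+r_k/(1+r_{k-1})$. By concavity, $\ln(1+\theta r)\geq\theta\ln(1+r)$ for $0\leq\theta\leq1$, and we obtain
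\begin{equation}
\ln\Xi(0,L)\geq\sum_{k=1}^{L-1}V_k,\qquad V_k=\frac{\ln(1+r_k)}{1+r_{k-1}} .
\label{V}
\end{equation}
Since $r/(1+r)\leq\ln(1+r)$, the mean $G_1=\E V_k>0$ satisfies
\begin{equation}
G(1-G)\leq G_1\leq G .
\label{G1}
\end{equation}

For $s>0$, the same argument applies to $\Xi_s$, and concavity gives $\ln\Xi_s\geq e^{-s\beta^2}\sum_kV_k$. Jensen's inequality in (\ref{shift}), combined with (\ref{sandwich}), then yields
\begin{equation}
F(1+s,\beta)\geq s\left[(1+s)\frac{\beta^2}{2}-\lambda+e^{-s\beta^2}G_1\right].
\label{Flow}
\end{equation}
This holds in every dimension. Taking $\beta=\beta_c$ and $s\uparrow2/d$, we deduce from (i) that for all $d\geq3$
\begin{equation}
\Big(1+\frac2d\Big)\frac{\beta_c^2}{2}+e^{-2\beta_c^2/d}\,G_1(\beta_c)\leq\lambda .
\label{alld}
\end{equation}
Without the loop term, this is the bound $T_c\geq T_0\sqrt{1+2/d}$, which is a direct consequence of (i).

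In the critical range with $0<s=O(1/d)$, the quantities $G^2$, $J/b$ and $s\beta^2G$ are all $O(\eta)$. Equation (\ref{Flow}) thus becomes
\begin{equation}
F(1+s,\beta)\geq s\left[D(\beta,s)-C\eta\right].
\label{resultlow}
\end{equation}

\section{Upper bound on the moments: loops of all lengths}
\label{upper}

In this section, $\beta$ is in the critical range, and we assume that
\begin{equation}
\frac{2(1+\lambda^{-2})}{d}\leq s=O\Big(\frac1d\Big),\qquad -\frac1d\leq D(\beta,s)\leq0 .
\label{assume}
\end{equation}
It follows that
\begin{equation}
\mu=\frac{\beta^2}{2}-\lambda+J=O\Big(\frac\lambda d\Big),
\label{mu}
\end{equation}
and that $\beta^2\leq2\lambda$, since $J\gg\lambda/d$.

\subsection{Three classes of loops}

Set $l_0=1000$ and $B=\lceil d^{7/4}\rceil$. A loop is called short if $l\leq l_0$, medium if $l_0<l<B$, and giant if $l\geq B$.

We first remove the disorder from the medium and giant loops. For fixed $X$ and $(z_k)$, the sum $W_L(X_L)$ has the form considered in (iii), where $H_\gamma$ is the sum of $\beta g_k(\gamma_k-X_k)$ over the times when $\gamma_k\neq X_k$. Keeping in $H_\gamma$ only the times that belong to short loops of $\gamma$ decreases all covariances. Since $0<s<1$, this can only increase (\ref{bias}). Moreover $|\Gamma(i,i+l)|\leq b^lP_l$. We therefore get an upper bound on $M_L(s)$ by giving every medium or giant loop the ratio
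\begin{equation}
\bar r(i,i+l)=b^lP_l\prod_{i<k<i+l}z_k^{-1},
\label{rbar}
\end{equation}
while short loops keep their original ratios. We denote the resulting partition function by $\widetilde W_L$.

\subsection{Coarse-graining of the giant loops}

We now combine fractional moments with a coarse-graining, as is done for pinning and copolymer models \cite{DGLT}. Let $\Xi'(t,t')$ be the sum over the families of short and medium loops in $[t,t']$, with the ratios just defined. The weight of a stretch between two giant loops is
\begin{equation}
Y(t,t')=z_t\,A(t,t')\,\Xi'(t,t').
\end{equation}
In (\ref{rbar}), the factors $z_k$ cancel those of $A$, so that
\begin{equation}
z_0\widetilde W_L=\sum_{n\geq0}\ \sum\ \prod_{j=0}^nY(t_j,t'_j)\prod_{j=1}^nP_{t_j-t'_{j-1}} .
\label{renewal}
\end{equation}
The inner sum runs over $0=t_0\leq t_0'<t_1\leq\dots\leq t'_n=L$ with $t_j-t'_{j-1}\geq B$. The factor $z_0$ is independent of $\widetilde W_L$ and satisfies $\E z_0^s\geq1$. Hence $M_L(s)\leq\E(z_0\widetilde W_L)^s$.

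Cut the time axis into blocks $I_\sigma=[\sigma B,(\sigma+1)B)$, and define for $\sigma\leq\tau$
\begin{equation}
Y^*(\sigma,\tau)=\sum_{t\in I_\sigma,\ t'\in I_\tau,\ t\leq t'}Y(t,t').
\end{equation}
This variable depends only on the $e_k$, $z_k$ and $\zeta_k(\cdot)$ with $k\in I_\sigma\cup\dots\cup I_\tau$, and its law depends only on $\tau-\sigma$.

A giant loop that starts in $I_\tau$ ends in some $I_{\tau+j}$ with $j\geq1$. Its length is then at least $\max(B,(j-1)B)\geq jB/2$, so by (\ref{Pl}) its weight is at most $(2d/(jB))^{d/2}$.

We group the terms of (\ref{renewal}) according to the blocks that contain the times $t_j$ and $t'_j$, and we use $(\sum_iv_i)^s\leq\sum_iv_i^s$ on the groups. Different stretches occupy disjoint sets of blocks, so the expectations factorize. We obtain
\begin{equation}
M_L(s)\leq U\sum_{n\geq0}(UU')^n,\qquad
U=\sum_{n\geq1}\E\left[Y^*(0,n-1)^s\right],\qquad
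U'=\sum_{j\geq1}\Big(\frac{2d}{jB}\Big)^{sd/2}.
\label{geom}
\end{equation}
Since $sd/2\geq1+\lambda^{-2}$ and $2d<B$,
\begin{equation}
U'\leq\frac{2d}{B}\,(1+\lambda^2).
\label{Uprime}
\end{equation}
It remains to bound $U$.

\subsection{Medium loops and the dressed reference path}

The bare reference path loses about $J$ per step in logarithmic weight, which is too much on the scale $B$. Medium loops must therefore be compared with the path dressed by its loops of length two.

For each $k$, choose a vector $y_k\neq0$ as a function of $(e_k,e_{k+1})$. If $e_{k+1}\neq e_k$, we require $X_k+y_k$ to be the intermediate site of an excursion of $\Gamma(k-1,k+1)$. Otherwise the choice is arbitrary. Define
\begin{equation}
\rho_k=\frac{\zeta_k(y_k)}{z_k},\qquad
\xi_k=\ln\frac{z_k+\zeta_k(y_k)}{b},\qquad
\Phi_k=\big(1+\max(r_k,\rho_k)\big)\prod_{l=3}^{l_0}\big(1+r(k-1,k-1+l)\big).
\end{equation}
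The $\xi_k$ are independent, identically distributed, and independent of $X$. Each of them has mean $\mu$ and is a $\beta$-Lipschitz function of two Gaussian variables. Note also that $\Phi_k\geq1+\rho_k$.

Fix the medium loops of a family, and attach each short loop to its first interior time. The sum over the compatible short loops is at most the product of $\Phi_k$ over the times $k\in[t,t']$ that are not interior to a medium loop. We restore the missing factors using $\Phi_k\geq1+\rho_k$, and we sum over the medium loops without any compatibility constraint. This gives
\begin{equation}
\Xi'(t,t')\leq\prod_{k=t}^{t'}\Phi_k\prod_{(i,j)\subset[t,t']\ {\rm medium}}\big(1+\hat r(i,j)\big),
\label{dress}
\end{equation}
where
\begin{equation}
\hat r(i,j)=\frac{\bar r(i,j)}{\prod_{i<k<j}(1+\rho_k)}=b\,P_{j-i}\exp\Big(-\sum_{i<k<j}\xi_k\Big).
\end{equation}
These dressed ratios are independent of $X$.

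Let $h_l=-\ln P_l\leq l\lambda$. From (\ref{Pl}) and $\lfloor l/2\rfloor\geq l/3$, we have
\begin{equation}
h_l\geq\frac{l\lambda}{6}\quad(2\leq l\leq\sqrt d),\qquad\qquad h_l\geq\frac{\min(l,d)}{5}\quad(l\geq2).
\end{equation}
Together with (\ref{mu}), these bounds show that $\lambda+l|\mu|\leq h_l/2$ for all medium lengths. For $0<\theta\leq1$, the inequality $\ln(1+r)\leq r^\theta/\theta$ and (ii) then give
\begin{equation}
\E\ln(1+\hat r(0,l))\leq\frac1\theta\exp\Big(-\frac{\theta h_l}{2}+l\theta^2\lambda\Big)
=\frac{4l\lambda}{h_l}\exp\Big(-\frac{h_l^2}{16\,l\lambda}\Big),
\end{equation}
where the equality corresponds to the choice $\theta=h_l/(4l\lambda)$. For $l_0<l\leq\sqrt d$, the right-hand side is at most $24\,b^{-l/576}$. For $\sqrt d<l<B$, it is at most $20B\lambda\exp(-d^{1/4}/(400\lambda))$. Summing over $l$, we find
\begin{equation}
\sum_{l_0<l<B}\E\ln(1+\hat r(0,l))=O(d^{-3/2}).
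\label{medium}
\end{equation}

\subsection{Weight of a stretch}

We now bound $Y^*=Y^*(0,n-1)$, and write $N=nB$. For fixed $X$, it is a sum of exponentials of affine forms. Each form contains at most one Gaussian variable per time $k\in[0,N)$, with coefficient $\beta$. By (ii),
\begin{equation}
\E\left[(Y^*)^s\,|\,X\right]\leq\exp\Big(s\,\E[\ln Y^*|X]+\frac{s^2\beta^2N}{2}\Big).
\label{conc}
\end{equation}
Equation (\ref{dress}) is used only to estimate the mean on the right-hand side. It implies
\begin{equation}
\ln Y^*\leq\ln(bB^2)+\max_{t,t'}\sum_{k=t}^{t'}\xi_k+\sum_{k=0}^{N-1}\ln\frac{\Phi_k}{1+\rho_k}
+\sum_{i=0}^{N-1}\sum_{l_0<l<B}\ln(1+\hat r(i,i+l)),
\label{lnY}
\end{equation}
where the maximum is over $t\in I_0$ and $t'\in I_{n-1}$ with $t\leq t'$.

The sum inside the maximum differs from $\sum_{k=0}^{N-1}\xi_k$ by two end pieces, each with fewer than $B$ terms. By Doob's inequality and ${\rm Var}\,\xi_k\leq\beta^2$, the mean of the maximum is at most $N\mu+2B|\mu|+4\beta\sqrt B$. The boundary terms are negligible, because
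\begin{equation}
s\left[\ln(bB^2)+2B|\mu|+4\beta\sqrt B\right]=O(\lambda\,d^{-1/8}).
\label{boundary}
\end{equation}

The third term of (\ref{lnY}) has conditional mean $\sum_k\psi_k$, where
\begin{equation}
\psi_k=(K-J)\,{\bf 1}_{e_{k+1}=-e_k}+\sum_{l=3}^{l_0}\E\left[\ln(1+r(k-1,k-1+l))\,|\,X\right].
\end{equation}
By (\ref{short}), $\E\psi_k=K/b+O(\eta)$. Since $\E\zeta=\E z^{-1}=1$, we have $\E[r(i,j)|X]=|\Gamma(i,j)|\leq b^{j-i}$, and so $0\leq\psi_k\leq C\lambda$. Moreover $\psi_k$ depends only on $e_k,\dots,e_{k+l_0-1}$. We split the indices into residue classes modulo $l_0$, inside which the terms are independent, and apply H\"older's inequality:
\begin{equation}
\E\exp\Big(s\sum_{k=0}^{N-1}\psi_k\Big)\leq\left(\E e^{l_0s\psi_0}\right)^{N/l_0}
\leq\exp\Big(sN\,\E\psi_0\,\big[1+O(\lambda/d)\big]\Big).
\label{psi}
\end{equation}

We collect (\ref{medium})--(\ref{psi}) and note that $\mu+s\beta^2/2+K/b=D$. There is thus a constant $C_1$ such that, for all $n\geq1$,
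\begin{equation}
\E\left[Y^*(0,n-1)^s\right]\leq2\exp\big(snB\,[D+C_1\eta]\big).
\end{equation}
If $D\leq-(C_1+1)\eta$, then $U\leq2/(sB\eta)\leq d^2\sqrt\lambda/B$. With (\ref{Uprime}), this gives
\begin{equation}
UU'=O\Big(\frac{\lambda^{5/2}d^3}{B^2}\Big)=O\big(\lambda^{5/2}d^{-1/2}\big)<1 .
\end{equation}
The series (\ref{geom}) converges, so $M_L(s)$ is bounded in $L$. In view of (\ref{sandwich}), we have proved that under the assumptions (\ref{assume}),
\begin{equation}
D(\beta,s)\leq-(C_1+1)\eta\quad\Longrightarrow\quad F(1+s,\beta)=0 .
\label{resultup}
\end{equation}

\section{Explicit expansion of the critical temperature}
\label{tc}

\subsection{Matching the two bounds}

Fix $a\geq2$, on which constants may now depend, and set
\begin{equation}
S(a)=2\lambda-2J_0-\frac{2a\lambda+\sqrt{\lambda/\pi}-\frac12\ln2}{d},\qquad
s_\pm=\frac{a\pm2\lambda^{-2}}{d}.
\end{equation}
Let $\beta^2=S(a)+\delta$ with $|\delta|\leq1/d$. This value lies in the critical range. By (\ref{Jreg}), $J(\beta)=J_0+O(J_0^2)=J_0+O(\eta)$. Also $s_\pm\beta^2/2=a\lambda/d+O(\eta)$. Inserting these estimates and (\ref{K}) into (\ref{D}), we obtain, uniformly in $\delta$,
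\begin{equation}
D(\beta,s_\pm)=\frac\delta2+O(\eta).
\end{equation}

Let $C_2$ be a large enough constant. For $\delta=C_2\eta$, Eq. (\ref{resultlow}) gives $F(1+s_-,\beta)>0$. For $\delta=-C_2\eta$, the pair $(\beta,s_+)$ satisfies (\ref{assume}), and Eq. (\ref{resultup}) gives $F(1+s_+,\beta)=0$. Since $F$ is non-decreasing in $p$ and in $\beta$, the threshold of the moment of order $p=1+a/d$ satisfies
\begin{equation}
\frac{1}{T_{1+a/d}^2}=S(a)+O(\eta)\qquad\text{for each fixed }a\geq2 .
\label{Tp}
\end{equation}

Now take $a=2$. For $\delta=C_2\eta$, the moment of order $1+s_-<1+2/d$ grows exponentially, so $\beta>\beta_c$ by (i). For $\delta=-C_2\eta$, we have $\beta\leq\beta_c$ by (\ref{criterion}). Hence
\begin{equation}
|\beta_c^2-S(2)|\leq C_2\eta ,
\end{equation}
which is the result (\ref{main}).

\subsection{Why $T_c$ differs from $T_2$ and from the tree approximations}

The temperature $T_2$ is given by $e^{1/T_2^2}P_{\rm meet}=1$, where $P_{\rm meet}=1/b+O(1/b^2)$ is the probability that two independent walks meet again \cite{CD}. Thus $T_2^{-2}=\lambda+O(1/d)$, and $T_c/T_2\to1/\sqrt2$. The second moment is governed by a shift $2\beta$ of the disorder along one path, whereas the transition is governed by a shift $(1+2/d)\beta$.

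Consider next the tree approximation built from independent blocks of $n$ steps \cite{CD2,CV}. It freezes at the zero of $\sum_x\overline{W_n(x)\ln W_n(x)}=\E\ln W_n(X_n)$. We bound $\ln\Xi$ from below by (\ref{V}), and from above by $\sum_{i<j}\ln(1+r(i,j))$. For fixed $n$, this gives in the critical range
\begin{equation}
\E\ln W_n(X_n)=n\Big(\frac{\beta^2}{2}-\lambda\Big)+(n-1)\Big(J+\frac Kb\Big)+O(\eta).
\end{equation}
The zero is at $\beta^2=2\lambda-2(1-1/n)(J_0+K/b)+O(\eta)$. If one lets $n\to\infty$ in the coefficients, one finds $S(0)$ instead of $S(2)$. The limits $n\to\infty$ and $d\to\infty$ therefore do not commute at order $\lambda/d$, and the discrepancy is $4\lambda/d$.

\section{Low temperature phase: width of the critical region}
\label{low}

\subsection{Free energy}

Let $u=\beta-\beta_c>0$. The function $f(\beta)+\beta^2/2$ is convex and equals $\beta^2/2$ for $\beta\leq\beta_c$. It lies above the tangent to this parabola at $\beta_c$, which means that $f\geq-u^2/2$ in every dimension.

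For the opposite bound, let $0<\theta<1$. Jensen's inequality and subadditivity give $(1-\theta)\overline{\ln W_L}\leq\ln M_L(-\theta)$. In (\ref{shift}) we have $\Xi_{-\theta}\geq\Xi$. We use (\ref{V}), and apply the Cauchy-Schwarz inequality to the even and odd indices:
\begin{equation}
\E\,\Xi^{-\theta}\leq\left(\E e^{-2\theta V_1}\right)^{(L-1)/2}\leq\exp\left[-(L-1)\left(\theta G_1-\theta^2\,\E V_1^2\right)\right].
\end{equation}
Therefore
\begin{equation}
f(\beta)\leq-\frac{\theta\beta^2}{2}+\frac{\theta}{1-\theta}\left(\lambda-G_1+\theta\,\E V_1^2\right).
\label{ftheta}
\end{equation}

We now estimate the last bracket for $\beta>\beta_c$. The mean number of excursions of length two is less than $2$, so
\begin{equation}
\E V_1^2\leq16\,\E r_1^{1/2}\leq32\,e^{-\beta^2/4}=O(d^{-1/2}).
\end{equation}
By (\ref{G1}), $G_1\geq J(\beta)-C/d$. Furthermore $J(\beta)\geq J(\beta_c)-Cu/\sqrt d$. For $u\leq1$ this follows from (\ref{Jreg}) and $\beta_cJ(\beta_c)=O(d^{-1/2})$, and for $u>1$ it follows from $J(\beta_c)\leq C/\sqrt d$. Finally, (\ref{main}) gives $\lambda-J(\beta_c)=(1+2/d)\beta_c^2/2+O(\beta_c/d)$. Hence, for $\theta\leq u$,
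\begin{equation}
\lambda-G_1+\theta\,\E V_1^2\leq\frac{\beta_c^2}{2}+\frac{\beta_c^2+C_3\beta_c}{d}+\frac{Cu}{\sqrt d}\leq\frac{\beta_*^2}{2},
\qquad \beta_*=\beta_c+\frac{\beta_c+C_3}{d}+\frac{u}{\sqrt d},
\end{equation}
with an absolute constant $C_3$.

If $\beta>\beta_*$, we may take $\theta=1-\beta_*/\beta\leq u$ in (\ref{ftheta}), and we get $f\leq-(\beta-\beta_*)^2/2$. Writing $[v]_+=\max(v,0)$, we conclude that for all $u>0$
\begin{equation}
\frac12\left[\Big(1-\frac{1}{\sqrt d}\Big)u-\frac{\beta_c+C_3}{d}\right]_+^2\ \leq\ -f(\beta_c+u)\ \leq\ \frac{u^2}{2}.
\label{mainf}
\end{equation}
In particular, the tree law $f\simeq-u^2/2$ of \cite{DS} holds whenever $1-T/T_c\gg1/d$.

\subsection{Overlap}

Let $q(T)$ be any limit point, as $L\to\infty$, of the disorder-averaged fraction of contacts between two copies of the polymer in the same sample. Gaussian integration by parts shows that this fraction equals $-(\beta L)^{-1}\partial_\beta\overline{\ln W_L}$ \cite{CH}. By convexity, $-\beta q$ lies between the left and right derivatives of $f$.

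The function $\phi(u)=f(\beta_c+u)+u^2/2$ is convex, non-negative, and vanishes at $u=0$. By (\ref{mainf}), $\phi(u)\leq u\,[u/\sqrt d+(\beta_c+C_3)/d]$. Its one-sided derivatives therefore satisfy
\begin{equation}
0\leq\phi'(u)\leq\frac{\phi(2u)}{u}\leq\frac{4u}{\sqrt d}+\frac{2(\beta_c+C_3)}{d}.
\end{equation}
Since $\beta q=u-\phi'$, $u/\beta=1-T/T_c$ and $(\beta_c+C_3)/\beta\leq3/2$, we obtain (\ref{mainq}).

\section{Conclusions and perspectives}
\label{conclusion}

We have located the freezing transition of the Gaussian directed polymer in high dimension, with an error $O(1/(d\sqrt{\ln d}))$ on $T_c^{-2}$. The corrections to the tree value in (\ref{main}) have three origins: \\
(a) exchanges of two consecutive steps give the term $2J_0$; \\
(b) backtracking steps give the term $(\sqrt{\lambda/\pi}-\frac12\ln2)/d$; \\
(c) giant loops select the moment of order $1+2/d$, which gives the term $4\lambda/d$.

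We have also shown that the low temperature phase follows the mean-field laws outside a window $1-T/T_c=O(1/d)$. The unusual critical behavior discussed in \cite{MG,Lacoin,JL4} can only take place inside this window.

These results are asymptotic in $d$, and we have not tried to optimize the constants. In particular they do not give the value of $T_c$ for $d=3$, where we only obtain the inequality (\ref{alld}). The extension to other disorder distributions, which would require substitutes for (ii) and (iii), is also left open.

\appendix

\section{Bounds on the random walk}
\label{walk}

The sequence $P_l$ is non-increasing by convolution, and the Cauchy-Schwarz inequality gives $P_{2n}=\Prob(X_{2n}=0)$. The steps of a closed walk can be grouped into $n$ pairs of opposite steps. There are thus at most $(2n-1)!!\,b^n\leq n^nb^n$ closed walks, which is the first bound in (\ref{Pl}).

For the second bound, let $\varphi=d^{-1}\sum_{i=1}^d\cos k_i$. Then $P_l$ is at most the average of $|\varphi|^l$ over $[-\pi,\pi]^d$. We use $|\varphi|^l\leq e^{-l(1-\varphi)}+e^{-l(1+\varphi)}$, where the two terms have the same average, together with $1-\cos k\geq2k^2/\pi^2$. This gives
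\begin{equation}
P_l\leq2\left(\int_{-\infty}^{+\infty}\frac{dk}{2\pi}\,e^{-2lk^2/(\pi^2d)}\right)^d=2\Big(\frac{\pi d}{8l}\Big)^{d/2}\leq\Big(\frac{2d}{3l}\Big)^{d/2}\qquad(d\geq3).
\end{equation}

\section{The backtracking loop as a critical Random Energy Model}
\label{rem}

We prove (\ref{K}). Let $g$ be a standard Gaussian variable, and let $\zeta_1,\dots,\zeta_{b-1}$ be the factors of the $b-1$ alternative sites. Then $K=\E\,\kappa(\ln R)$, where
\begin{equation}
\kappa(y)=\E\ln(1+e^{y+\beta g}),\qquad R=\sum_{i=1}^{b-1}w_i,\qquad w_i=e^{-\beta^2/2}\zeta_i .
\end{equation}
The density of $\beta g$ is at most $1/(\beta\sqrt{2\pi})$. Writing $\ln(1+e^y)=[y]_++\ln(1+e^{-|y|})$, we get $\kappa(0)=\beta/\sqrt{2\pi}+O(1/\beta)$. Moreover $\kappa'(0)=1/2$ by symmetry, and $0\leq\kappa''\leq1/(\beta\sqrt{2\pi})$. Hence
\begin{equation}
K=\frac{\beta}{\sqrt{2\pi}}+\frac12\,\E\ln R+O\Big(\frac{1+\E\ln^2R}{\beta}\Big).
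\label{Ktaylor}
\end{equation}

The sum $R$ is the normalized partition function of a Random Energy Model at its critical point, which is known to converge to $1/2$ \cite{BKL}. We need a rate of convergence. A Gaussian shift gives, for any non-negative function $\chi$,
\begin{equation}
\sum_i\E[w_i\,\chi(w_i)]=c\,\E\,\chi(e^{\beta g}),\qquad c=(b-1)e^{-\beta^2/2}=1+O(d^{-1/2}).
\label{remshift}
\end{equation}
For the truncated sum $R'=\sum_iw_i{\bf 1}_{w_i\leq1}$, it follows that
\begin{equation}
\E R'=\frac c2,\qquad {\rm Var}\,R'\leq v=\sum_i\E[w_i^2{\bf 1}_{w_i\leq1}]=O(1/\beta).
\end{equation}
Since the terms are non-negative, $\E e^{-tR'}\leq e^{-tc/2+t^2v/2}$ for $t\geq0$. The event $\{R'<1/4\}$ thus has probability at most $e^{-\beta/C}$. From $R\geq w_1$ and $\E R=c$, we get $\E\ln^4R=O(\beta^8)$. By the Cauchy-Schwarz inequality, this event contributes $O(1/\beta)$ to both $\E\ln R$ and $\E\ln^2R$.

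On the complementary event, $\ln^2R\leq C(1+R)$, so that $\E\ln^2R=O(1)$. On that event we also have
\begin{equation}
0\leq\ln\frac{R}{R'}\leq\sum_i\ln(1+4w_i)\,{\bf 1}_{w_i>1},\qquad
\left|\ln(2R')-(2R'-1)\right|\leq2(2R'-1)^2 .
\end{equation}
Both right-hand sides have mean $O(1/\beta)$, the first by (\ref{remshift}) and the second by the bound on the variance. The mean of $2R'-1$ on this event is $c-1+O(e^{-\beta/C})$. Therefore $\E\ln R=-\ln2+O(1/\beta)$. Inserting this into (\ref{Ktaylor}), with $\beta=\sqrt{2\lambda}+O(d^{-1/2})$, gives (\ref{K}).

\end{document}
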